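\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\bdy}{\partial}
\newcommand{\size}{\operatorname{size}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{question}{Question}

\begin{document}

\title{Sphere recognition in NP, by crushing octagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schleimer and Ivanov that
three-sphere recognition is in NP. Almost normal spheres are crushed
just as normal ones are, so the verifier never normalizes a surface.
The only deep input is the existence theorem of Rubinstein and
Thompson.
\end{abstract}
\maketitle

\section{Introduction}

An instance of three-sphere recognition is a triangulation $T$, and the
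task is to decide whether its underlying space $|T|$ is $S^3$.
Rubinstein~\cite{Ru} and Thompson~\cite{Th} showed that this is
decidable. Their algorithm rests on an existence theorem.

\medskip\noindent
{\bf Theorem~\ref{Thm:RT} (Rubinstein, Thompson).}
{\em Every one-vertex triangulation of $S^3$ contains a $2$-normal
sphere with at least one quad or octagon.}
\medskip

From this, using only elementary topology and linear algebra, we
deduce:

\medskip\noindent
{\bf Theorem~\ref{Thm:Main} (Schleimer~\cite{Sc}, Ivanov~\cite{Iv08}).}
{\em Three-sphere recognition is in \NP. A triangulation of $S^3$ with
$n$ tetrahedra has a certificate of $O(n^2)$ bits.}
\medskip

Both earlier proofs also build on Rubinstein and Thompson;
see~\cite[Section~12]{La}. Schleimer's certificate has two kinds of
step. First, normal spheres are crushed, following Casson and
Jaco--Rubinstein~\cite{JR}. Then an almost normal sphere is exhibited,
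and the verifier normalizes it to confirm that it bounds a ball on each
side. This sphere may have exponential weight. Sections~6--13
of~\cite{Sc} show that normalization is well defined and can be carried
out in polynomial time, using the orbit-counting algorithm of Agol,
Hass, and Thurston~\cite{AHT}. Ivanov's proof extends his earlier
paper~\cite{Iv01}, which develops a modified Rubinstein--Thompson
criterion and a special class of cell decompositions.

Our certificate has one kind of step. Cutting along a sphere destroys
every tetrahedron in which the sphere has a quad, and the same holds
for an octagon. So there is no need to prove that an almost normal
sphere bounds a ball: we crush it and continue. This removes
normalization, orbit counting, and the ``if'' direction of the
Rubinstein--Thompson criterion from the argument. We also need no
bounds on fundamental surfaces. Nor do we quote the Jaco--Rubinstein
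crushing theorem, since what we need follows from one lemma about
Heegaard diagrams.

Several ideas are borrowed. Crushing repeatedly inside a homology
sphere is Casson's scheme, as used in~\cite{Sc}. Putting quads and
octagons on an equal footing goes back to Matveev's account~\cite{Ma95}
of Thompson's algorithm. Sections~\ref{Sec:Tidy}
and~\ref{Sec:Crush} are modelled on his method of cutting a spine along
a surface and then simplifying it~\cite{Ma03}. For normal spheres they
are also close to Burton's decomposition of crushing into atomic
moves~\cite{Bu14}, and to the spine argument of Casson and Fowler
mentioned there. Certifying connectedness by a rank computation is due
to Hass, Lagarias, and Pippenger~\cite{HLP}; Ivanov proposed using it
for this problem (see~\cite[Remark~2.1]{Sc}). We were unable to consult
the full texts of~\cite{Iv08} and~\cite{Ma95}, and claim no priority
for any single step. Our contribution is the short, complete argument.

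\section{Sketch of the proof}

The certificate is a list of sets $\Sigma_0, \ldots, \Sigma_{m-1}$.
The set $\Sigma_i$ records which types of disk occur in some sphere in
a triangulation $T_i$. Multiplicities are not recorded. The verifier
uses Gaussian elimination to confirm that such a sphere exists
(Lemma~\ref{Lem:Witness}).

To obtain $T_{i+1}$, view $T_i$ as a Heegaard diagram. Each tetrahedron
becomes a ball with the complete graph $K_4$ drawn on its boundary.
Surgery along the sphere replaces $K_4$ by two theta graphs wherever
there is a quad, and by two handcuff graphs wherever there is an
octagon (Lemma~\ref{Lem:Crush} and Figure~\ref{Fig:Crush}). Four simple
moves turn the result back into a triangulation, without creating any
new $K_4$ (Lemma~\ref{Lem:Tidy}).

Thus $T_{i+1}$ is smaller than $T_i$, while the connect sum of the
components is unchanged. The verifier accepts if $T_m$ is empty. When
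$|T|$ is the three-sphere, Theorem~\ref{Thm:RT} says that the process
cannot get stuck.

\section{Definitions and preliminaries}
\label{Sec:Prelim}

We work in the piecewise linear category. A {\em triangulation} $T$ is
a finite set of tetrahedra with some faces glued in pairs by affine
maps. It need not be simplicial, connected, or non-empty. The number of
tetrahedra is $\size(T)$.

One can decide in polynomial time whether $|T|$ is a {\em homology
sphere}, that is, a closed three-manifold with the integral homology of
$S^3$. Check that every face is glued, that no edge is identified with
itself in reverse, and that every vertex link is a sphere. Then compute
homology using Smith normal form~\cite{KB}.

For a closed oriented three-manifold $M$, let $\#M$ be the connect sum
of its components, with $\#\emptyset = S^3$. By Alexander's
theorem~\cite[Theorem~1.1]{Ha}, $\#M \cong S^3$ if and only if every
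component of $M$ is $S^3$. To do {\em surgery} along a sphere in $M$,
cut along it and cap off with two balls.

Suppose that $\#M$ is a homology sphere. Then so is every component of
$M$. Hence every closed connected surface in $M$ is orientable and
separates its component. In particular, surgery along a sphere does not
change $\#M$.

\section{Normal and almost normal spheres}
\label{Sec:Normal}

Let $T$ triangulate a closed three-manifold. A {\em normal arc} in a
face joins two different sides, and so cuts off a corner. A tetrahedron
$0123$ contains ten standard types of disk bounded by normal arcs.
There are four {\em triangles}, one around each vertex. There is also a
{\em quad} and an {\em octagon} for each of the three partitions of the
vertices into pairs. For the partition $01|23$, their arcs cut off the
following corners.
\[
\begin{array}{l|cccc}
\text{face} & 012 & 013 & 023 & 123 \\ \hline
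\text{quad} & 2 & 3 & 0 & 1 \\
\text{octagon} & 0,1 & 0,1 & 2,3 & 2,3
\end{array}
\]

A closed embedded surface $S$ is {\em $2$-normal} if it meets every
tetrahedron in disjoint disks of these types. Its vector
$v(S) \in \ZZ^{10\size(T)}$ counts the disks of each type, and its
{\em support} is the set of types that occur. A set of types is
{\em admissible} if it has at most one non-triangular type in each
tetrahedron. We use three elementary facts; compare~\cite[Section~2]{Ki}.

\begin{enumerate}
\item[(N1)] The vectors of $2$-normal surfaces are exactly the
non-negative integer solutions of the {\em matching equations} that
have admissible support. These equations say that each type of normal
arc occurs equally often on the two sides of its face.

\item[(N2)] The Euler characteristic of $S$ is a linear function $\chi$
of $v(S)$. A disk whose $s$ corners lie on edges of degrees
$d_1, \ldots, d_s$ contributes $1 - s/2 + \sum 1/d_j$.

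\item[(N3)] A connected $2$-normal surface made of triangles is a
vertex link. If $S$ contains every type of triangle around some vertex
of $T$, then the triangles nearest that vertex form a component of $S$.
\end{enumerate}

Call a $2$-normal sphere {\em non-trivial} if it has a quad or an
octagon.

\begin{theorem}[Rubinstein~\cite{Ru}, Thompson~\cite{Th}]
\label{Thm:RT}
Every one-vertex triangulation of $S^3$ contains a non-trivial
$2$-normal sphere. More precisely, if the vertex link is the only
sphere made of triangles and quads, then there is a $2$-normal sphere
with exactly one octagon. \qed
\end{theorem}

For this formulation see~\cite[Proposition~5.12]{JR} and its proof,
or~\cite[Section~5]{Bu10}.

Given a set $\Sigma$ of disk types, let $L(\Sigma)$ be the space of
rational solutions of the matching equations that vanish outside
$\Sigma$.

\begin{define}
A {\em witness} in $T$ is an admissible set $\Sigma$, containing a quad
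or octagon type, such that $L(\Sigma)$ is spanned by a single vector
$x$ that is positive on $\Sigma$ and has $\chi(x) > 0$.
\end{define}

Gaussian elimination decides in polynomial time whether a given set is
a witness.

\begin{lemma}
\label{Lem:Witness}
Suppose that $\#|T|$ is a homology sphere. Then every witness is the
support of a $2$-normal sphere. If $T$ contains a non-trivial
$2$-normal sphere, then $T$ has a witness.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a witness. By (N1), a multiple of $x$ is the vector of
a surface. The vector of any component lies in $L(\Sigma)$, so it is a
positive multiple of $x$. That component has support $\Sigma$ and
positive Euler characteristic. Being orientable, it is a sphere.

Now let $S$ be a non-trivial $2$-normal sphere whose support $\Sigma$
is minimal, and put $x = v(S)$. It suffices to show that
$\dim L(\Sigma) = 1$. If not, there is a non-zero $y \in L(\Sigma)$
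with $\chi(y) = 0$. Changing sign if necessary, we may assume that $y$
has a negative entry. Take the largest $t$ with $x + ty \geq 0$. This
vector is rational, has support strictly smaller than $\Sigma$, and
satisfies $\chi(x + ty) = 2$. So a multiple of it represents a surface
with a sphere component. By minimality that sphere is made of
triangles. By (N3) it is a vertex link, and a copy of it is a component
of $S$. This is impossible, as $S$ is connected and non-trivial.
\end{proof}

\section{Diagrams}
\label{Sec:Diagrams}

\begin{define}
A {\em diagram} $(H, \beta)$ consists of a finite disjoint union $H$ of
oriented handlebodies and a finite set $\beta$ of disjoint simple
closed curves that cut $\bdy H$ into planar surfaces. These surfaces
are the {\em regions}.
\end{define}

Attach two-handles to $H$ along $\beta$ and cap off the resulting
spheres. This gives a closed manifold $M(H, \beta) = H \cup V$. The
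curves of $\beta$ bound disks that cut $V$ into balls, one for each
region. Dividing one of these balls in two does not affect $V$. So
$M(H,\beta)$ is unchanged if we
\begin{itemize}
\item add a curve disjoint from $\beta$, or
\item erase a curve that has different regions on its two sides.
\end{itemize}

\subsection{Cutting along a disk}

Let $D \subset H$ be a properly embedded disk whose boundary crosses
$\beta$ transversely in $k \leq 2$ points. To {\em cut the diagram
along $D$}, let $H'$ be $H$ cut along $D$, and define $\beta'$ as
follows. If $k = 0$, keep $\beta$. If $k = 1$, erase the curve that
meets $D$. If $k = 2$, join the two loose ends of $\beta$ by an arc
across each of the two copies of $D$.

\begin{lemma}
\label{Lem:Cut}
If $\#M(H,\beta)$ is a homology sphere, then $(H',\beta')$ is a diagram
and $\#M(H',\beta') \cong \#M(H,\beta)$.
\end{lemma}

\begin{proof}
Write $M = M(H,\beta) = H \cup V$.

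Suppose $k = 0$. Then $\bdy D$ lies in a region, so it bounds a disk
$E$ in the corresponding ball of $V$. Do surgery along the sphere
$D \cup E$. Halve each new ball along a disk spanning the copy of
$\bdy D$, and give one half to $H$ and the other to $V$. The surgered
manifold is then the union of $H$ cut along $D$ and $V$ cut along $E$.
So $(H',\beta')$ is a diagram for it.

Suppose $k = 1$. A neighborhood of $D$ and the two-handle that crosses
it form a cancelling pair: their union is a ball meeting $H'$ in a disk
disjoint from $\beta'$. So attaching two-handles to $H'$ along $\beta'$
gives the same manifold as attaching them to $H$ along $\beta$.

Suppose $k = 2$. The two crossings cannot lie on one curve and have the
same sign. For then $D$ would be non-separating, and intersection with
$D$ modulo two would map $H_1(M) = H_1(H)/\langle \beta \rangle$ onto
$\ZZ/2$. So, if $c$ is one of the two arcs into which $\beta$ divides
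$\bdy D$, then $c$ either joins two different curves, or leaves and
returns to one curve on the same side. Call these one or two curves
{\em old}.

In the region containing $c$, take a thin neighborhood $P$ of the union
of $c$ and the boundary circles it meets. This is a pair of pants. Its
boundary consists of the old curves and of one or two {\em new} curves,
which miss $D$. Add the new curves to $\beta$. Each old curve now has
the region $P$ on exactly one side, so we may erase one of them. After
this $D$ is crossed at most once, and we cut along it using a previous
case. The result is $H'$, with the old curves replaced by the new ones.
Sliding the two arcs parallel to $c$ into the two copies of $D$
isotopes this system of curves to $\beta'$.
\end{proof}

\subsection{Blocks}

To compute with a diagram we equip it with {\em gates}: disjoint
properly embedded disks, transverse to $\beta$, that cut $H$ into balls
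called {\em blocks}. The boundary of each block carries a graph. Its
{\em nodes} are the copies of the gates, and its {\em strands} are the
arcs of $\beta$. The two copies of a gate are {\em partners}. A curve
that misses all gates counts as a component of the graph.

From now on $\#M(H,\beta)$ is always a homology sphere, and we perform
two operations without comment. If the graph on a block is
disconnected, we separate its components by Lemma~\ref{Lem:Cut} with
$k = 0$. If a block has no nodes, it yields an $S^3$ component, and we
discard it. Neither operation changes $\#M(H,\beta)$.

A connected graph on an oriented sphere is determined by the cyclic
orders at its nodes. So the diagram is determined by the graphs, their
cyclic orders, and the matching of strand ends between partners. This
is the data that our algorithms store.

A triangulation $T$ of a closed oriented three-manifold gives a diagram
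for $|T|$. Take $V$ to be a regular neighborhood of the one-skeleton,
$H$ to be its exterior, and $\beta$ to consist of one meridian for each
edge. The regions correspond to the vertices of $T$. The faces of $T$
provide gates, and every block is then {\em tetrahedral}: its graph is
$K_4$.

Conversely, suppose that every block of a diagram is tetrahedral. Since
$K_4$ embeds in the sphere in only one way, we may identify each block
with a tetrahedron minus a neighborhood of its edges. The matchings
between partners then specify face gluings. The vertex links of the
resulting triangulation are the capped-off regions, so they are
spheres, and its diagram is the given one.

\section{Tidying up}
\label{Sec:Tidy}

Call a diagram with gates {\em small} if every node has valence at most
three, and every block either is tetrahedral or has at most two nodes
of valence three. There are two connected trivalent graphs with two
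nodes. In the {\em theta graph} three strands join the nodes. In the
{\em handcuff graph} one strand joins them and each carries a loop.

\begin{lemma}
\label{Lem:Tidy}
Let $(H,\beta)$ be a small diagram with $t$ tetrahedral blocks, such
that $\#M(H,\beta)$ is a homology sphere. In polynomial time one can
compute a triangulation $T'$, with one vertex in each component, such
that $\size(T') \leq t$ and $\#|T'| \cong \#M(H,\beta)$.
\end{lemma}

\begin{proof}
Repeatedly apply the first available move from the following list,
breaking ties by any fixed rule.
\begin{enumerate}
\item {\em A node has valence zero or two.} Cut along its gate. This
deletes, or smooths away, the node and its partner.

\item {\em A strand is a bridge}, that is, removing it disconnects the
graph on its block. Some circle on the boundary of the block crosses
this strand once and misses the rest of the graph. Cut along the disk
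that it bounds in the block. This erases all strands of one curve of
$\beta$.

\item {\em A block carries a theta graph.} This block is a cylinder
$D^2 \times [0,1]$ with a node at each end and three vertical strands.
If its nodes are not partners, remove it and glue their partners
directly to each other, matching strand ends along the cylinder. This
does not change $(H,\beta)$. If its nodes are partners, the block
closes up to a solid torus. The corresponding component of $M(H,\beta)$
is a homology sphere with a genus one Heegaard splitting, so it is
$S^3$. Discard it.

\item {\em All blocks are tetrahedral, and some edge of the associated
triangulation has distinct endpoints.} The meridian of this edge has
different regions on its two sides. Erase it.
\end{enumerate}

By Section~\ref{Sec:Diagrams}, every move preserves $\#M(H,\beta)$. No
move raises a valence or merges two graphs, and a $K_4$ that loses a
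strand keeps at most two trivalent nodes. So the diagram stays small
and no tetrahedral block is created. Every move lowers the total number
of nodes and strands, so the process stops in polynomial time.

At the end, since (1) and (2) do not apply, every graph is trivalent
and has no bridge. By smallness it is $K_4$ or a theta graph. Since (3)
does not apply, the diagram comes from a triangulation $T'$. Since (4)
does not apply, each component of $T'$ has one vertex.
\end{proof}

\section{Crushing}
\label{Sec:Crush}

Let $\Sigma$ be an admissible set of disk types in $T$. We define
$T/\Sigma$ by altering the graphs in the diagram of $T$.

Consider a tetrahedron in which $\Sigma$ has a quad or octagon type,
say for the partition $01|23$. Name the nodes of its $K_4$ after the
faces, and the strands after the edges. Keep the strand $01$, which
joins $012$ to $013$, and the strand $23$, which joins $023$ to $123$.
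Sever the other four strands. This leaves two loose ends at each node,
which we rejoin as follows.
\begin{itemize}
\item For a quad, join the ends $02, 12$ at the node $012$ to the ends
$03, 13$ at $013$, respectively. Likewise join the ends $02, 03$ at
$023$ to the ends $12, 13$ at $123$. This gives two theta graphs.
\item For an octagon, join the two loose ends at each node to each
other. This gives two handcuff graphs.
\end{itemize}
Do this in every such tetrahedron. Keep all cyclic orders and all
matchings between partners.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[nd/.style={circle,draw,inner sep=1pt,font=\scriptsize}]
\begin{scope}
\node[nd] (a) at (0,1.4) {012};   \node[nd] (b) at (0,0) {013};
\node[nd] (c) at (1.6,1.4) {023}; \node[nd] (d) at (1.6,0) {123};
\draw (a)--(b) (c)--(d) (a)--(c) (a)--(d) (b)--(c) (b)--(d);
\end{scope}
\begin{scope}[xshift=4cm]
\node[nd] (a) at (0,1.4) {012};   \node[nd] (b) at (0,0) {013};
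\node[nd] (c) at (1.6,1.4) {023}; \node[nd] (d) at (1.6,0) {123};
\draw (a)--(b) (c)--(d);
\draw (a) to[bend left=45] (b); \draw (a) to[bend right=45] (b);
\draw (c) to[bend left=45] (d); \draw (c) to[bend right=45] (d);
\end{scope}
\begin{scope}[xshift=8cm]
\node[nd] (a) at (0,1.4) {012};   \node[nd] (b) at (0,0) {013};
\node[nd] (c) at (1.6,1.4) {023}; \node[nd] (d) at (1.6,0) {123};
\draw (a)--(b) (c)--(d);
\draw (a) to[out=55,in=125,looseness=5] (a);
\draw (c) to[out=55,in=125,looseness=5] (c);
\draw (b) to[out=-55,in=-125,looseness=5] (b);
\draw (d) to[out=-55,in=-125,looseness=5] (d);
\end{scope}
\end{tikzpicture}
\caption{The graph of a tetrahedron, and its replacements for a quad
and for an octagon.}
\label{Fig:Crush}
\end{figure}

\begin{lemma}
\label{Lem:Crush}
Suppose that $\#|T|$ is a homology sphere and that $\Sigma$ is the
support of a $2$-normal sphere $S$. Then $T/\Sigma$ is a small diagram
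and $\#M(T/\Sigma) \cong \#|T|$.
\end{lemma}

\begin{proof}
Let $|T| = H \cup V$ as in Section~\ref{Sec:Diagrams}, with $V$ so thin
that it meets $S$ in meridian disks. Let $M'$ be the result of surgery
along $S$, so that $\#M' \cong \#|T|$. Then $M' = H' \cup V'$, where
$H'$ is $H$ cut along $S$, and $V'$ is $V$ cut along $S$ together with
the two new balls.

The sphere $S$ divides the edges of $T$ into {\em segments} and the
faces into {\em pieces}. Take one meridian disk for each segment. These
disks cut $V'$ into balls, one for each vertex of $T$ and one for each
new ball. Let $\beta'$ be their boundaries. Since $S$ meets each
tetrahedron in disks, the pieces cut $H'$ into balls. So $(H',\beta')$
is a diagram for $M'$, with one gate for each piece.

In each face exactly one piece, the {\em central} one, is bordered by
three segments. Every other piece is bordered by two, so its gate meets
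$\beta'$ twice. Cut along all of these non-central gates, one at a
time. By Lemma~\ref{Lem:Cut} the result is a diagram with the same
connect sum. We claim that it is $T/\Sigma$.

Its gates are the central pieces. So its nodes, cyclic orders, and
matchings are those of the diagram of $T$. To follow a strand in a
tetrahedron $\tau$, leave a central piece of $\bdy\tau$ across a
segment, and continue through non-central pieces until a central piece
is reached. Adding a triangle to $S \cap \tau$, or a parallel copy of a
disk already present, only splits off a corner or a product block. That
block has no central piece and is discarded, while the pattern of
pieces on the other blocks is unchanged. So, in tracing strands, we may
assume that $S \cap \tau$ is empty, one quad, or one octagon.

If it is empty we get $K_4$. Otherwise, say the partition is $01|23$,
and refer to the table in Section~\ref{Sec:Normal}. The central pieces
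of $012$ and $013$ share a segment of the edge $01$. This gives the
strand $01$, and the strand $23$ arises in the same way. Now leave the
central piece of $012$ across the edge $02$.
\begin{itemize}
\item For a quad, the segment crossed ends at the vertex $0$. We pass
through the corner of $023$ at $0$, cross the edge $03$, and reach the
central piece of $013$.
\item For an octagon, the segment crossed ends at the vertex $2$. We
pass through the corners of $023$ and $123$ at $2$, cross the edge
$12$, and return to the central piece of $012$.
\end{itemize}
Both agree with the definition of $T/\Sigma$. The symmetries of $\tau$
that preserve the partition act transitively on the eight loose ends,
so the claim follows. Finally, $T/\Sigma$ is small because each of its
graphs is $K_4$ or is trivalent with two nodes.
\end{proof}

The diagram $(H',\beta')$ may be exponentially large, but it appears
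only in the proof. The diagram $T/\Sigma$ has $4\size(T)$ nodes and is
written down directly from $T$ and $\Sigma$.

\section{An example}

We revisit the example of~\cite[Section~12]{Sc}. Take one tetrahedron,
and glue $012$ to $301$ and $023$ to $123$, with vertices in the order
shown. This is a one-vertex triangulation of a homology sphere. The
edge $23$ has degree one, and the other five edges are identified.

Let $\Sigma$ consist of the octagon $01|23$ and the triangles at $2$
and $3$. The matching equations force the three coordinates to be
equal, and $\chi(1,1,1) = 2$. So $\Sigma$ is a witness.

The diagram $T/\Sigma$ has two handcuff blocks, each glued to itself.
On the block with nodes $012$ and $013$, all three strands lie on one
curve, which move (2) erases. On the other block the bridge is a curve
by itself, and move (2) erases it too. The nodes are left with valence
zero or two, so move (1) removes them. Nothing remains, and therefore
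$|T| \cong S^3$.

\section{Showing that recognition is in NP}

\begin{theorem}
\label{Thm:Main}
Three-sphere recognition is in \NP. A triangulation of $S^3$ with $n$
tetrahedra has a certificate of $O(n^2)$ bits.
\end{theorem}

\begin{proof}
Let $\size(T) = n$. A certificate is a list
$\Sigma_0, \ldots, \Sigma_{m-1}$ of $m \leq n$ sets of disk types, each
written as a string of at most $10n$ bits. The verifier proceeds as
follows, rejecting if any check fails.
\begin{itemize}
\item Check that $|T|$ is a homology sphere, and orient it. Apply
Lemma~\ref{Lem:Tidy} to the diagram of $T$ to obtain $T_0$.
\item For $i = 0, \ldots, m-1$, check that $\Sigma_i$ is a witness in
$T_i$. Apply Lemma~\ref{Lem:Tidy} to $T_i/\Sigma_i$ to obtain
$T_{i+1}$.
\item Accept if and only if $T_m$ is empty.
\end{itemize}

As long as the checks succeed, Lemmas~\ref{Lem:Witness},
\ref{Lem:Crush}, and~\ref{Lem:Tidy} show by induction that
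\[
\#|T_i| \cong |T|
\qquad\text{and}\qquad
\size(T_i) \leq n - i.
\]
The size drops because a witness contains a quad or octagon type, so
$T_i/\Sigma_i$ has fewer than $\size(T_i)$ tetrahedral blocks. Thus the
verifier runs at most $n$ rounds, each on a diagram with at most $4n$
nodes, and it takes polynomial time.

If the verifier accepts, then $|T| \cong \#\emptyset = S^3$.

Conversely, suppose that $|T| \cong S^3$, that witnesses
$\Sigma_0, \ldots, \Sigma_{i-1}$ have been chosen, and that $T_i$ is
not empty. Since $\#|T_i| \cong S^3$, each component of $T_i$ is a
one-vertex triangulation of $S^3$. By Theorem~\ref{Thm:RT} it contains
a non-trivial $2$-normal sphere. By Lemma~\ref{Lem:Witness} there is a
witness $\Sigma_i$ in $T_i$. After at most $n$ such choices the
triangulation is empty, and the verifier accepts the resulting list.
\end{proof}

\section{A question}

A tetrahedron is crushed at most once, so the whole certificate names
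at most $n$ quad or octagon types. This suggests:

\begin{question}
Does three-sphere recognition have certificates of $O(n)$ bits that can
be verified in polynomial time?
\end{question}

\end{document}
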